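\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mQ}{\mathfrak{Q}}
\newcommand{\mR}{\mathfrak{R}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{A short solution of Shamir's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\ge3$ and let $n$ run through the multiples of $r$. Shamir's Problem is to determine how many random $r$-subsets of an $n$-set are needed before some of them are likely to form a perfect matching. Kahn settled it, in two long papers, as follows.

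\medskip\noindent
\textbf{Theorem 1.} \emph{For each fixed $\eps>0$, any number $M>(1+\eps)(n/r)\log n$ of random edges suffices, with probability tending to $1$.}

\medskip\noindent
\textbf{Theorem 2.} \emph{If random edges are added one at a time, then with probability tending to $1$ a perfect matching is present as soon as every vertex is covered.}

\medskip\noindent
We give a short, self-contained proof of Theorem~1, including its counting version. It starts from a greedy matching and adds the uncovered vertices $r$ at a time, and it uses no probabilistic tools beyond the inequalities of Markov, Chebyshev and Jensen. About one more page gives Theorem~2.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

An \emph{$r$-graph} on a finite set is a family of $r$-element subsets, called \emph{edges}, and a \emph{perfect matching} is a subfamily that partitions the set. Fix $r\geq3$, let $n$ be a large multiple of $r$, and put $V=\{1,\ldots,n\}$ and $\cK=\binom Vr$. Let $\cH_{n,M}$ be a uniformly random $M$-element subset of $\cK$. \emph{Shamir's Problem} is to decide
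\begin{center}
\emph{how large $M$ must be for $\cH_{n,M}$ to have a perfect matching w.h.p.}\footnote{That is, with probability tending to 1 as $n\to\infty$.}
\end{center}
Isolated vertices persist until $M$ is about $(n/r)\log n$, so this is a lower bound.

The problem was publicized by Erd\H{o}s \cite{Erdos}. After partial results in \cite{SS,FJ,Kim}, Johansson, Kahn and Vu \cite{JKV} showed that $C_rn\log n$ edges suffice for some constant $C_r$. That theorem now has short proofs, through the general threshold results of \cite{FKNP,PP}, but these do not give the right constant. The constant was predicted by Cooper, Frieze, Molloy and Reed \cite{CFMR} and established by Kahn \cite{Kahn}:

\begin{thm}\label{Main}
Fix $\eps>0$. If $M>(1+\eps)(n/r)\log n$, then w.h.p.\ $\cH_{n,M}$ has a perfect matching.
\end{thm}

\noindent
The same paper begins the proof of a finer statement, which is finished in \cite{HT}:

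\begin{thm}\label{Hit}
List the members of $\cK$ in uniformly random order, and let $\cH_T$ be the shortest initial segment that covers $V$. Then w.h.p.\ $\cH_T$ has a perfect matching.
\end{thm}

Kahn obtains both results by counting, and so do we. Let $\Phi(\cH)$ be the number of perfect matchings of $\cH$, and put
\[
\Psi(D)=\big(e^{-(r-1)}D\big)^{n/r}.
\]

\begin{thm}\label{Main'}
Under the hypothesis of Theorem~\ref{Main}, w.h.p.\ $\Phi(\cH_{n,M})>\Psi(rM/n)e^{-o(n)}$.
\end{thm}

\begin{thm}\label{Hit'}
For $\cH_T$ as in Theorem~\ref{Hit}, w.h.p.\ $\Phi(\cH_T)>\Psi(\log n)e^{-o(n)}$.
\end{thm}

The purpose of this paper is to give a simple proof of these four theorems. To our knowledge, the only earlier proof is that of \cite{Kahn,HT}; the recent work on loose Hamilton cycles in \cite{FP,LL} adapts it.

That proof, like the one in \cite{JKV}, deletes random edges from $\cK$ and follows $\log\Phi$ with a martingale. To control the increments it must bound from above the share of perfect matchings that use \emph{each} edge. This takes a sharp entropy inequality with stability lemmas, a second martingale, a switching argument and a list of degree conditions. For Theorem~\ref{Hit}, most of this is then redone in a conditioned space.

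We add vertices instead of deleting edges. This requires only a crude \emph{lower} bound on $\Phi(\cH-U)$, and only for \emph{most} sets $U$ of size $r(r-1)$. The bound comes from a first moment calculation, averaged over the number of edges. None of the machinery just listed is needed.

\head{Sources.}
Several ideas are borrowed, though everything we need about perfect matchings is proved below.
\begin{itemize}
\item Tracking $\Phi$, and studying $\Phi(\cH-U)$ for sets $U$ that need not be edges, go back to \cite{JKV}.
\item Two ideas at the center of our proof come from \cite{Kahn}. One is that a Br\'egman-type bound with the correct constant forces most edges to lie in many perfect matchings. The other is that one can pass from edges to non-edges by generating a pair of nested random hypergraphs in both orders. We need much weaker forms of both.
\item Lemma~\ref{Upper} is a weighted variant of known bounds \cite{CK,Luria,Kahn}. Its random ordering is the device from Radhakrishnan's proof \cite{Rad} of Br\'egman's Theorem.
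\item Lemma~\ref{Start} is the standard planting argument (see \cite{AC}), which also underlies the proof of the spread lemma in \cite{MNSZ}.
\item In Section~\ref{Reduction} we match the vertices of low degree first, as in \cite{DK,Kahn}.
\end{itemize}
What we believe to be new is the scheme of Section~\ref{Skeleton} and the averaging argument for Lemma~\ref{Heart}.

\medskip\noindent\textbf{Usage}

\smallskip
Logarithms are natural, $n$ is always assumed large, and $(a)_b=a(a-1)\cdots(a-b+1)$. Throughout,
\[
q=r-1,\qquad s=n/(\log\log n)^2 .
\]
We write $\cH[U]$ for the $r$-graph induced by $\cH$ on $U$, and $\cH-U$ for the one induced on the remaining vertices. For $x\notin W$, the \emph{link of $x$ in $W$} is $\{S\in\binom Wq:S\cup\{x\}\in\cH\}$. The \emph{codegree} of two vertices is the number of edges containing both. The random $r$-graph $\cH_{W,p}$ contains each member of $\binom Wr$ independently with probability $p$. Gothic letters denote events, with juxtaposition for intersection and a bar for complement.

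\section{Skeleton}\label{Skeleton}

All four theorems come from the following one. It says that a matching covering almost all vertices can be made perfect once the uncovered vertices have links of logarithmic size.

\begin{thm}\label{Complete}
Fix $\gamma>0$, and let $p=D/\binom{n-1}{q}$ with $D=\Theta(\log n)$. Let $W$ and $X$ be disjoint subsets of $V$, of sizes divisible by $r$, with $|W|\ge n-2s$. Let $\cH$ be the $r$-graph on $W\cup X$ made up of
\begin{itemize}
\item a given partition $f_0$ of $W$ into $r$-sets;
\item a copy of $\cH_{W,p}$;
\item for each $x\in X$, the edges $S\cup\{x\}$ with $S\in L_x$, where $L_x$ is a uniformly random subset of $\binom Wq$ of a given size $d_x\geq\gamma\log n$,
\end{itemize}
all the random choices being independent. Then w.h.p.\ $\Phi(\cH)>\Psi(D)e^{-o(n)}$. The error terms are uniform in $W$, $X$, $f_0$ and the $d_x$'s.
\end{thm}

To apply it we use two routine facts, checked in the appendix.
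\begin{itemize}
\item[(G1)] If $p'=\sqrt{\log n}/\binom{n-1}q$, then w.h.p.\ every maximal matching of $\cH_{V,p'}$ covers at least $n-s$ vertices.
\item[(G2)] For fixed $c,\alpha>0$ there is $\gamma>0$ such that a binomial variable with mean $(c+o(1))\log n$ is less than $2\gamma\log n$ with probability at most $n^{-c+\alpha}$.
\end{itemize}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Main'}]
Put $M_0=\lfloor(1+\eps)(n/r)\log n\rfloor$ and $D=(1+\eps)\log n-2\sqrt{\log n}$. Let $\cH'=\cH_{V,p'}$ and $\cH''=\cH_{V,p}$ be independent, where $p=D/\binom{n-1}q$. By Chebyshev's Inequality, w.h.p.\ $|\cH'\cup\cH''|\le M_0$. Given its size, $\cH'\cup\cH''$ is uniform, so we may couple it to lie in $\cH_{n,M_0}$ w.h.p.

Reveal $\cH'$. Let $f_0$ be a maximal matching of it, $W$ the set it covers, and $X=V\sm W$. By (G1) we may assume $|W|\geq n-s$. For $x\in X$ let $L_x$ be the link of $x$ in $W$ in $\cH''$. Its size is binomial with mean $(1+\eps+o(1))\log n$. So by (G2) with $\alpha=\eps/2$, w.h.p.\ all these sizes are at least $\gamma\log n$. Given the sizes, the links are uniform, and independent of each other and of $\cH''[W]$. Theorem~\ref{Complete} therefore gives, w.h.p.,
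\[
\Phi(\cH_{n,M_0})>\Psi(D)e^{-o(n)}=\Psi(rM_0/n)e^{-o(n)}.
\]

For $M\ge M_0$, take $\cH_{n,M_0}$ to be a random $M_0$-subset of $\cH_{n,M}$. Each perfect matching of $\cH_{n,M}$ survives with probability at most $(M_0/M)^{n/r}$. By Markov's Inequality, w.h.p.\ $\Phi(\cH_{n,M})\geq n^{-1}(M/M_0)^{n/r}\Phi(\cH_{n,M_0})$, and both theorems follow.
\end{proof}

We now set up the proof of Theorem~\ref{Complete}; this notation is in force through Section~\ref{PHeart}. By discarding random link edges we may assume that every $d_x$ equals $d:=\lceil\gamma\log n\rceil$. Put $\nu=|W|/r$, and split $X$ into $r$-sets $X_1,\ldots,X_k$; thus $k=O(s)$. Let
\[
m=\Big\lfloor p\tbinom{|W|}{r}\Big\rfloor-rn\sim Dn/r .
\]
Independently of the links, put $\binom Wr\sm f_0$ in uniformly random order. For $0\le t\le n$, let $\cE_t$ be the set of the first $m+qt$ members. The size of $\cH_{W,p}\sm f_0$ has mean $m+rn+O(1)$ and variance $O(n\log n)$, so we may couple $\cH_{W,p}$ to contain $\cE_n$ w.h.p.

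For $0\le j\le k$, let $\cG_{j,t}$ be the $r$-graph on $W\cup X_1\cup\cdots\cup X_j$ consisting of $f_0$, $\cE_t$, and the link edges at the vertices of $X_1,\ldots,X_j$. Our target for its number of perfect matchings is
\[
N_j=N_0\lambda^{qj},\qquad\text{where}\quad N_0=n^{-2}\big(e^{-q}m/\nu\big)^{\nu},\quad\lambda=(\log n)^{-2}.
\]
Since $s\log\log n=o(n)$, we have
\begin{equation}\label{sizes}
\big(e^{-q}m/\ell\big)^\ell=\Psi(D)e^{o(n)}\ \text{ for }\nu\le\ell\le n/r,
\qquad\text{and}\qquad N_k=\Psi(D)e^{o(n)},
\end{equation}
where the $o(n)$'s may have either sign.

Define the constants $\eta=e^{-2/\gamma}$ and $\beta=\eta^{r+1}/2$. For $j<k$, call $U\in\binom W{rq}$ \emph{bad} for $(j,t)$ if $\Phi(\cG_{j,t}-U)<N_{j+1}$. We consider three events.
\begin{itemize}
\item[$\mA_{j,t}$:] $\Phi(\cG_{j,t})\ge N_j$.
\item[$\mB_{j,t}$:] At most a $\beta$-fraction of $\binom W{rq}$ is bad for $(j,t)$.
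\item[$\mR_t$:] All codegrees in $\cE_t$ are at most 2.
\end{itemize}
As $t$ grows, $\mA_{j,t}$ and $\mB_{j,t}$ can only change from false to true, and $\mR_t$ only from true to false. By \eqref{sizes} it is enough to prove $\pr(\ov\mA_{k,n})=o(1)$. We use a union bound from the appendix,
\begin{itemize}
\item[(G3)] $\pr(\ov\mR_n)=o(1)$,
\end{itemize}
and three lemmas.

\begin{lemma}\label{Start}
$\pr(\ov\mA_{0,0})=o(1)$.
\end{lemma}

\begin{lemma}\label{Link}
For all $j<k$ and all $t$, $\ \pr(\mB_{j,t}\ov\mA_{j+1,t})\le rn^{-2}$.
\end{lemma}

\begin{lemma}\label{Heart}
For all $j<k$, $\ \sum_{t=0}^{n-1}\pr(\mA_{j,t}\mR_t\ov\mB_{j,t})\le2/\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Complete}]
For each $t$,
\[
\pr(\ov\mA_{k,n})\le\pr(\ov\mA_{0,0})+\pr(\ov\mR_n)
+\sum_{j<k}\pr(\mA_{j,t}\mR_t\ov\mB_{j,t})+\sum_{j<k}\pr(\mB_{j,t}\ov\mA_{j+1,t}).
\]
Indeed, if none of the events on the right occurs, then $\mR_t$ holds, and so do $\mA_{0,t},\mB_{0,t},\mA_{1,t},\ldots,\mA_{k,t}$ in turn, and hence $\mA_{k,n}$. Averaging over $t\in\{0,\ldots,n-1\}$ gives
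\[
\pr(\ov\mA_{k,n})\le o(1)+\frac{2k}{\beta n}+\frac{rk}{n^2}=o(1).\qedhere
\]
\end{proof}

\head{Orientation.}
The $r$ vertices of $X_{j+1}$ are matched by $r$ link edges, and these remove a set $U$ of $rq$ vertices from $W$. Such a set can also be viewed as a union of $q$ disjoint $r$-sets. The first view shows that $X_{j+1}$ can be added if few sets $U$ are bad. The second shows that few are bad, since $q$ new random edges look just like $q$ old ones, and most $q$-tuples of old edges lie in many perfect matchings. At any one time $t$, this comparison is too weak for a union bound over $j$. It does show, however, that each $j$ causes trouble at only $O(1)$ times on average, and there are far more times than $j$'s.

\head{Outline.}
Section~\ref{Counting} makes precise the claim about old edges. Sections~\ref{PStart}--\ref{PHeart} prove the three lemmas, which completes the proof of Theorems~\ref{Main} and~\ref{Main'}. Section~\ref{Reduction} deduces Theorems~\ref{Hit} and~\ref{Hit'} from Theorem~\ref{Complete}.

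\section{Counting}\label{Counting}

For a weight function $w$ on edges, let $w(\cH)$ denote the total weight of $\cH$.

\begin{lemma}\label{Upper}
Let $\cH$ be an $r$-graph on $r\ell$ vertices, and let $w:\cH\to(0,1]$. Suppose that for each perfect matching $f$, all but at most $b$ edges of $\cH$ meet $r$ different edges of $f$. Then, summing over perfect matchings,
\begin{equation}\label{upper}
\sum_f\prod_{A\in f}w(A)\le\prod_{i=1}^\ell\frac{w(\cH)(i/\ell)^{q}+b}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Build a random matching greedily. At each step, choose among the edges disjoint from all earlier choices, with probability proportional to $w$, and stop when there are none.

Fix a perfect matching $f$, order its edges uniformly at random, and let $R_i$ be the union of the last $i$ of them. Summing over the $\ell!$ orders shows that the greedy procedure outputs $f$ with probability
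\[
\ell!\,\prod_{A\in f}w(A)\cdot\E\prod_{i=1}^\ell\frac1{w(\cH[R_i])}
\ \ge\ \ell!\,\prod_{A\in f}w(A)\cdot\prod_{i=1}^\ell\frac1{\E\,w(\cH[R_i])} .
\]
The inequality is Jensen's, applied first to $\exp$ and then to $\log$. An edge that meets $r$ edges of $f$ lies in $R_i$ with probability $(i)_r/(\ell)_r\le(i/\ell)^r$, and any other edge does so with probability at most $i/\ell$. Hence
\[
\E\,w(\cH[R_i])\le i\cdot\frac{w(\cH)(i/\ell)^q+b}{\ell}.
\]
The factors $i$ cancel $\ell!$, and \eqref{upper} follows because the output probabilities sum to at most~1.
\end{proof}

The next lemma is deterministic, and its $o(m)$ is uniform in all the data.

\begin{lemma}\label{Flat}
Suppose $\mR_t$ holds, and let $\cF$ be a family of at least $N_k$ perfect matchings of $\cG_{j,t}$. Then only $o(m)$ edges of $\cG_{j,t}$ lie in fewer than $\lambda|\cF|$ members of $\cF$.
\end{lemma}

\begin{proof}
Call such edges \emph{light}. Fix $\delta\in(0,1)$ and suppose there are at least $\delta m$ of them. We apply Lemma~\ref{Upper} to $\cG_{j,t}$, with $\ell=\nu+j$, giving weight $1/2$ to light edges and weight 1 to the others.

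At most $\nu+d|X|=o(m)$ edges lie outside $\cE_t$. So $|\cG_{j,t}|\sim m$, and $w(\cG_{j,t})\le cm$ with $c=1-\delta/3$. By $\mR_t$ we may take $b=\nu+d|X|+2\binom r2\ell=o(m)$. The right side of \eqref{upper} is then at most
\[
\Big(\frac{cm}\ell\Big)^\ell\prod_{i=1}^\ell\Big(\Big(\frac i\ell\Big)^q+\frac b{cm}\Big)
\le\Big(\frac{cm}\ell\Big)^\ell e^{-q\ell+o(n)}=c^\ell\,\Psi(D)e^{o(n)} .
\]
Here we used \eqref{sizes} and the fact that $\int_0^1\log(x^q+\zeta)\,dx\to-q$ as $\zeta\downarrow0$.

On the other hand, the average member of $\cF$ has at most $\lambda|\cG_{j,t}|=o(n)$ light edges. By convexity, the left side of \eqref{upper} is at least $|\cF|2^{-o(n)}\ge\Psi(D)e^{-o(n)}$. Since $c<1$ is fixed and $\ell\sim n/r$, this is a contradiction for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{Start}}\label{PStart}

Let $K=\binom{r\nu}r$, and let $\Phi_0=(r\nu)!/(\nu!\,r!^\nu)$ be the number of partitions of $W$ into $r$-sets. The law of $\Phi(\cG_{0,0})$ does not depend on $f_0$, so we may take $f_0$ to be uniformly random. Then $\cG_{0,0}=f_0\cup\cE_0$ equals a given $\cH\subseteq\binom Wr$ of size $m+\nu$ with probability $\Phi(\cH)/\big(\Phi_0\binom{K-\nu}m\big)$. Summing over those $\cH$ with $\Phi(\cH)<N_0$, we get
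\[
\pr(\ov\mA_{0,0})\le\frac{N_0\binom K{m+\nu}}{\Phi_0\binom{K-\nu}m}
=\frac{N_0\,(K)_\nu}{\Phi_0\,(m+\nu)_\nu}\le\frac{N_0K^\nu}{\Phi_0m^\nu}.
\]
Now $K\le(r\nu)^r/r!$, $(r\nu)!\ge(r\nu/e)^{r\nu}$ and $\nu!\le e\nu(\nu/e)^\nu$. Therefore $K^\nu/\Phi_0\le e^{r\nu}\nu!\le e\nu(e^q\nu)^\nu$, and $\pr(\ov\mA_{0,0})\le e\nu/n^2$.\qed

\section{Proof of Lemma~\ref{Link}}\label{PLink}

Condition on a value of $\cG_{j,t}$ for which $\mB_{j,t}$ holds. The links of the vertices $x_1,\ldots,x_r$ of $X_{j+1}$ are still independent and uniform.

Say that a sequence $S_1,\ldots,S_r$ of $q$-subsets of $W$ \emph{fails} if two of them meet or if their union is bad. For $0\le i\le r$, let $\varphi(S_1,\ldots,S_i)$ be the probability of failure when the remaining $r-i$ terms are chosen uniformly and independently. For the empty sequence, $\varphi\le\beta+o(1)\le\eta^{r+1}$.

We expose $L_{x_1},\ldots,L_{x_r}$ in turn, and try to choose $S_i\in L_{x_i}$ with
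\begin{equation}\label{phi}
\varphi(S_1,\ldots,S_i)\le\eta^{r+1-i}.
\end{equation}
Suppose this has been done up to $i-1$. By Markov's Inequality, at most an $\eta$-fraction of the sets $S_i\in\binom Wq$ violate \eqref{phi}. The probability that all $d$ members of $L_{x_i}$ do so is at most $\eta^d\le n^{-2}$.

So with probability at least $1-rn^{-2}$ we reach a full sequence with $\varphi<1$, that is, one that does not fail. Its union $U$ has $\Phi(\cG_{j,t}-U)\ge N_{j+1}$. Adding the edges $S_i\cup\{x_i\}$ turns each perfect matching of $\cG_{j,t}-U$ into one of $\cG_{j+1,t}$, so $\mA_{j+1,t}$ holds.\qed

\section{Proof of Lemma~\ref{Heart}}\label{PHeart}

Fix $j<k$ and condition on all the links. Put $\mS_t=\mA_{j,t}\mR_t\ov\mB_{j,t}$, an event determined by the set $\cE_t$. For $t<n$, let $A_1,\ldots,A_q$ be the edges of $\cE_{t+1}\sm\cE_t$ in order of arrival. Let $\mQ_t$ be the event that fewer than $N_{j+1}$ perfect matchings of $\cG_{j,t+1}$ contain all of $A_1,\ldots,A_q$. We estimate its probability in two ways; the $o(1)$'s are uniform in $j$, $t$ and the links.

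\head{Forward.}
Fix a value of $\cE_t$ satisfying $\mS_t$. Then $(A_1,\ldots,A_q)$ is uniform among the $q$-tuples of distinct $r$-subsets of $W$ outside $f_0\cup\cE_t$, and these are all but a $o(1)$-fraction of $\binom Wr^q$. A uniform member of $\binom Wr^q$ has disjoint entries with probability $1-o(1)$, and given this its union is uniform in $\binom W{rq}$. Since $\mB_{j,t}$ fails, with probability at least $\beta-o(1)$ the $A_i$'s are disjoint and their union $U$ is bad for $(j,t)$.

In that case, the number of perfect matchings of $\cG_{j,t+1}$ containing all the $A_i$'s is
\[
\Phi(\cG_{j,t+1}-U)=\Phi(\cG_{j,t}-U)<N_{j+1}.
\]
Thus
\begin{equation}\label{fwd}
\pr(\mS_t\mQ_t)\ge(\beta-o(1))\,\pr(\mS_t).
\end{equation}

\head{Backward.}
Fix instead a value of $\cE_{t+1}$ satisfying $\mS_{t+1}$. Now $A_1,\ldots,A_q$ are drawn uniformly, without replacement, from $\cE_{t+1}$. Let $\cF_i$ be the family of perfect matchings of $\cG_{j,t+1}$ that contain $A_1,\ldots,A_i$. By $\mA_{j,t+1}$ we have $|\cF_0|\ge N_j$.

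Let $1\le i\le q$ and suppose $|\cF_{i-1}|\ge\lambda^{i-1}N_j$. This is at least $N_k$, so Lemma~\ref{Flat} applies to $\cF_{i-1}$. As $A_i$ is uniform among at least $m$ edges, $|\cF_i|\ge\lambda^iN_j$ with conditional probability $1-o(1)$. Hence $|\cF_q|\geq N_{j+1}$ with probability $1-o(1)$, and so
\begin{equation}\label{bwd}
\pr(\mS_{t+1}\mQ_t)\le o(1)\,\pr(\mS_{t+1}).
\end{equation}

\medskip
Together, \eqref{fwd} and \eqref{bwd} give
\begin{equation}\label{both}
(\beta-o(1))\,\pr(\mS_t)\le o(1)\,\pr(\mS_{t+1})+\pr(\mS_t\ov\mS_{t+1}).
\end{equation}
Each of the three events defining $\mS_t$ is monotone in $t$, so the times at which $\mS_t$ holds form an interval. In particular, at most one of the events $\mS_t\ov\mS_{t+1}$ occurs. Summing \eqref{both} over $t<n$ and writing $\Sigma=\sum_{t<n}\pr(\mS_t)$, we obtain
\[
(\beta-o(1))\,\Sigma\le o(1)(\Sigma+1)+1 .
\]
So $\Sigma\le2/\beta$.\qed

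\section{Reduction}\label{Reduction}

Here we deduce Theorem~\ref{Hit'}, and with it Theorem~\ref{Hit}, from Theorem~\ref{Complete}. The only new issue is that a few vertices have links that are too small. We match these first.

Put $\sigma=(\log n-\log\log n)/\binom{n-1}q$ and $\tau=2\log n/\binom{n-1}q$. With $p'$ as in (G1), define $p$ by $(1-p')(1-p)=1-\sigma$, so that $D:=p\binom{n-1}q\sim\log n$. Let $\cH'=\cH_{V,p'}$ and $\cH''=\cH_{V,p}$ be independent. Independently give each member of $\cH'\cup\cH''$ a uniform label in $[0,\sigma]$, and each other member of $\cK$ a uniform label in $(\sigma,1]$.

The labels are then independent and uniform in $[0,1]$, and we use them to order $\cK$. Let $\cK_u$ be the family of $r$-sets with label at most $u$; thus $\cK_\sigma=\cH'\cup\cH''$. As recalled in the appendix,
\begin{itemize}
\item[(G4)] w.h.p.\ $\cK_\sigma$ has an isolated vertex and $\cK_\tau$ has none.
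\end{itemize}
So w.h.p.\ $\cK_\sigma\subseteq\cH_T\subseteq\cK_\tau$. For each vertex $y$, let $A_y$ be the $r$-set of least label that contains $y$. This always belongs to $\cH_T$.

\head{Vertices with small links.}
Let $f'$ be a maximal matching of $\cH'$, chosen by a fixed rule, and let $W'$ be the set it covers. By (G1) we may restrict attention to values of $\cH'$ with $|W'|\ge n-s$. For $x\notin W'$, let $L'_x$ be the link of $x$ in $W'$ in $\cH''$. Take $\gamma$ from (G2) with $c=1$ and $\alpha=0.1$, and let
\[
Y=\{x\notin W':|L'_x|<2\gamma\log n\}.
\]
Given $\cH'$, vertices belong to $Y$ independently, each with probability at most $n^{-0.9}$. We claim that w.h.p.
\begin{equation}\label{poor}
|Y|\le n^{0.2},\qquad\text{and}\qquad A_y\cap A_z=\emptyset\ \text{ for all distinct }y,z\in Y.
\end{equation}

The first part follows from Markov's Inequality. For the second, call distinct vertices $y,z$ \emph{close} if they lie in a common edge of $\cK_\tau$ or in two intersecting edges of $\cK_\tau$. By (G4) it is enough to show that w.h.p.\ no two vertices of $Y$ are close. A given pair is close with probability at most
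\[
\tbinom n{r-2}\tau+n\tbinom n{r-2}^2\tau^2=O(n^{-1}\log^2n).
\]

We use Harris' Inequality \cite{Harris}: in a product of totally ordered probability spaces, an increasing event and a decreasing event are negatively correlated. Given $\cH'$, the $r$-sets fall independently into the classes $\cK\sm\cK_\tau$, $\cK_\tau\sm\cH''$ and $\cH''$. With the classes in this order, closeness is increasing and $\{y,z\in Y\}$ is decreasing. Hence
\[
\pr(y,z\in Y\text{ and $y,z$ are close}\mid\cH')\le n^{-1.8}\,\pr(\text{$y,z$ are close}\mid\cH').
\]
Averaging over $\cH'$ and summing over pairs gives $O(n^{-0.8}\log^2n)$, which proves the claim.

\head{The other vertices.}
Condition on $\cH'$, on $Y$, and on the labels of all $r$-sets that meet $Y$. This determines $A_y$ for each $y\in Y$, and we assume \eqref{poor}. Put $Z=\bigcup_{y\in Y}A_y$. Let $f_0$ consist of the edges of $f'$ that miss $Z$, let $W$ be the set they cover, and let $X=V\sm(W\cup Z)$. Then $|W|$ and $|X|$ are multiples of $r$, and $|W'\sm W|\le r^2n^{0.2}$. In particular $|W|\ge n-2s$.

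For $x\in X$, let $L_x$ be the link of $x$ in $W$ in $\cH''$. The only effect of our conditioning on $\cH''-Y$ is to require $|L'_x|\ge2\gamma\log n$ for each $x\notin W'\cup Y$. These requirements concern disjoint families of $r$-sets, none contained in $W'$. So $\cH''[W]$ and the $L_x$'s are independent, $\cH''[W]$ is a copy of $\cH_{W,p}$, and each $L_x$ is uniform given its size. It remains to check that w.h.p.\ all these sizes are at least $\gamma\log n$.
\begin{itemize}
\item There are at most $r^2n^{0.2}$ vertices $x\in X\cap W'$. For each of them $|L_x|$ is binomial with mean $(1+o(1))\log n$, so by (G2) it is too small with probability at most $n^{-0.9}$.
\item If $x\in X\sm W'$, then $L'_x$ contains a uniformly random $h$-subset of $\binom{W'}q$, where $h=\lceil2\gamma\log n\rceil$. The probability that two or more of these $h$ sets meet $W'\sm W$ is $O(h^2n^{-1.6})=o(1/n)$. Otherwise $|L_x|\geq h-1$.
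\end{itemize}

Theorem~\ref{Complete} now shows that w.h.p.\ $\cK_\sigma-Z$ has more than $\Psi(\log n)e^{-o(n)}$ perfect matchings. When $\cK_\sigma\subseteq\cH_T$, each of them extends by the edges $A_y$, $y\in Y$, to a perfect matching of $\cH_T$.\qed

\section{Appendix: routine estimates}

\noindent(G1) The vertices missed by a maximal matching span no edge. The probability that some set of $\lceil s\rceil$ vertices spans no edge is at most
\[
2^n\exp\Big[-p'\tbinom{\lceil s\rceil}r\Big]=2^n\exp\Big[-\Omega\big(n\sqrt{\log n}/(\log\log n)^{2r}\big)\Big]=o(1).
\]

\noindent(G2) If $\xi$ is binomial with mean $\mu$ and $0<\gamma<1$, then $\E\gamma^\xi\le e^{-(1-\gamma)\mu}$. For $\mu\sim c\log n$, Markov's Inequality therefore gives
\[
\pr(\xi<2\gamma\log n)\le n^{2\gamma\log(1/\gamma)-(1-\gamma)c+o(1)},
\]
and the exponent is less than $-c+\alpha$ if $\gamma$ is small enough.

\medskip\noindent(G3) There are $O(n^2\cdot n^{3(r-2)})$ triples of distinct $r$-sets with two vertices in common. Each lies in $\cE_n$ with probability $O((n^{1-r}\log n)^3)$. So $\pr(\ov\mR_n)=O(n^{-1}\log^3n)$.

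\medskip\noindent(G4) The expected number of isolated vertices is at most $1/n$ in $\cK_\tau$, and is asymptotic to $\log n$ in $\cK_\sigma$. In $\cK_\sigma$, the probability that two given vertices are both isolated is the product of the individual probabilities times $(1-\sigma)^{-\binom{n-2}{r-2}}=1+o(1)$. So Chebyshev's Inequality gives an isolated vertex w.h.p.

\end{document}
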